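\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem*{Thm*}{Theorem}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ter}[equation]{Terminology}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Con}[equation]{Construction}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem*{Hyp*}{Hypothesis}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Que}[equation]{Question}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbG}{\mathbb{G}}
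\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ihom}{\mathsf{hom}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Locid}{Locid}

\begin{document}

\title[Dualizable objects in chromatic localizations]{Dualizable objects in chromatic localizations: stratification and nerves of steel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dualizable objects in the localization of spectra at an arbitrary wedge of Morava $K$-theories. Balmer's Nerves of Steel conjecture holds for them precisely when the set of heights is finite or contains~$\infty$. In particular, it fails for harmonic spectra. The same argument shows that it fails for perfect complexes on infinite projective space over any field. For finitely many finite heights, the ind-completion of the dualizable objects is stratified and costratified. This extends the recently proved Hovey--Strickland conjecture from thick ideals to all localizing ideals and colocalizing coideals. Finally, a harmonic spectrum is finite if and only if it is dualizable and its Morava $K$-theories have bounded dimension.
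\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To attach a Balmer spectrum to a large tensor-triangulated category, one must first choose a small subcategory. In a rigidly-compactly generated category, the compact objects and the dualizable objects agree, and there is nothing to choose. Bousfield localizations are rarely of this kind. The $K(n)$-local sphere, for example, is dualizable but not compact.

In their work on cosupport, Barthel, Castellana, Heard and Sanders argue that the dualizable objects are the correct choice in general \cite[\S10]{BCHS23}. They single out Bousfield localizations, and the $K(n)$-local category in particular, as examples on which this proposal should be tested. Here we test it on every localization at a wedge of Morava $K$-theories. There are three natural questions:
\begin{itemize}
\item (Classification) Do support and cosupport in the spectrum of dualizable objects classify the localizing ideals and colocalizing coideals of the category which these objects compactly generate?
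\item (Nilpotence) Does each point of that spectrum carry a single residue field, as it does for finite spectra?
\item (Finiteness) Which dualizable objects come from finite spectra?
\end{itemize}

\subsection*{Content and summary of main results}

\begin{Hyp*}
We work at a fixed prime $p$. For a nonempty set $S\subseteq\bbN\cup\{\infty\}$, let $\Sp_S$ be the localization of spectra at $\bigoplus_{h\in S}K(h)$, where $K(0)=H\bbQ$ and $K(\infty)=H\Fp$. Let $\cat K_S$ be its subcategory of dualizable objects. The category $\Sp_{\bbN}$ is Ravenel's harmonic category \cite{Rav84}.
\end{Hyp*}

Our main result is the following trichotomy.

\begin{Thm*}
Let $\varnothing\neq S\subseteq\bbN\cup\{\infty\}$.
\begin{enumerate}
\item If $S$ is a finite subset of $\bbN$ with maximum $n$, then $\Spc(\cat K_S)$ is a chain of $n+1$ points, and $\Ind(\cat K_S)$ is stratified and costratified.
\item If $S$ is an infinite subset of $\bbN$, then $\Spc(\cat K_S)$ has a unique closed point, and at least $2^{2^{\aleph_0}}$ homological primes lie over it.
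\item If $\infty\in S$, then $\cat K_S$ is the category of finite $p$-local spectra when $0\in S$, and of perfect modules over the $p$-complete sphere otherwise.
\end{enumerate}
Consequently, the Nerves of Steel conjecture holds for $\cat K_S$ if and only if $S$ is finite or contains $\infty$.
\end{Thm*}

\subsection*{Theme I. Stratification and costratification}
Hovey and Strickland \cite{HS99} conjectured a classification of the thick ideals of dualizable $K(n)$-local spectra. Barthel, Heard and Naumann \cite{BHN22} reduced it to Chai's conjecture \cite{Cha96} on invariant ideals of the Lubin--Tate ring. Chai's conjecture has now been proved \cite{OAI26,Ma26}. Part~(a) uses it to pass from thick ideals to arbitrary localizing ideals and colocalizing coideals. The proof applies to every rigid subcategory of $\cat K_S$, so it also gives (Theorem~\ref{thm:strat}):

\begin{Thm*}
The category of all modules over the ring spectrum $L_{K(n)}\bbS$ is stratified and costratified, with spectrum a chain of $n+1$ points.
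\end{Thm*}

The reduction to residue fields follows the descent argument of \cite{BHSZ26}, and costratification comes from the bootstrap theorem of \cite{BCHS23}. The additional step is to show that all residue fields of Lubin--Tate space of a given height generate the same ideal. Ind-completions of dualizable objects are studied in general in \cite{BS25,NPR24}. The localizing ideals of $\Sp_S$ itself pose a different problem, treated in \cite{HS99,Hea23,BCHSZ26}.

\subsection*{Theme II. Nerves of steel}
The homological spectrum parametrizes the residue fields of a rigid tt-category, and it surjects onto the Balmer spectrum. The Nerves of Steel conjecture asserts that this map is bijective. It holds for finite spectra, for perfect complexes on quasi-compact and quasi-separated schemes \cite{Bal20a}, and for stratified categories \cite{BHS23b}. It was disproved by Barthel, Hyslop and Ramzi using free constructions \cite{BHR26}, and Coulembier gave a second counterexample \cite{Cou26}.

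Part~(b), proved as Theorem~\ref{thm:steel}, shows that the conjecture already fails in classical chromatic homotopy theory. The argument is elementary and has a counterpart in algebraic geometry (Theorem~\ref{thm:proj}):

\begin{Thm*}
For every field $F$, the Nerves of Steel conjecture fails for the category of perfect complexes on $\Proj F[x_0,x_1,\dots]$.
\end{Thm*}

In both cases we violate Balmer's exact-nilpotence condition \cite[Appendix~A]{Bal20b}; see also \cite{Hys24}. We do so with a locally finite sum of Koszul objects whose exponents grow. Growing exponents are a familiar device from \cite{DP08,MT17}. The point here is that such a sum is dualizable, and that no nonzero dualizable object can bound its exponents.

\subsection*{Theme III. Recovering finite spectra}
The objects used in part~(b) have Morava $K$-theories of unbounded dimension. In the harmonic category, this is the only way for a dualizable object to be infinite (Theorem~\ref{thm:finite}):

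\begin{Thm*}
A harmonic spectrum $X$ is finite if and only if it is dualizable in $\Sp_{\bbN}$ and $\sup_n\dim_{K(n)_*}K(n)_*X<\infty$. In particular, every invertible harmonic spectrum is a sphere.
\end{Thm*}

This is a counterpart for objects of the chromatic convergence theorem of Hopkins and Ravenel \cite{Rav92}, and its proof is modelled on theirs.

\medskip
Only Theme~I depends on Chai's conjecture. We do not determine the whole Balmer spectrum in case~(b), and we prove nothing about the telescopic localizations.

\subsection*{Outline of the document}
Section~\ref{sec:core} fixes notation and records the results we use about Morava $E$-theory. Sections~\ref{sec:finite-heights}, \ref{sec:infinite-heights} and~\ref{sec:finiteness} prove parts (a), (b) and (c), in that order. Section~\ref{sec:finiteness} also contains the characterization of finite spectra. Section~\ref{sec:questions} lists some questions.

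\section{Dualizable objects and Morava modules}\label{sec:core}

\begin{Ter}
All spectra are $p$-local. We write $\bbS$ for the sphere, $\otimes$ for the smash product, $\ihom$ for the function spectrum, and $DW$ for the dual of a finite spectrum. The localization functor onto $\Sp_S$ is $L_S$, and the unit is $\unit_S=L_S\bbS$. The category $\cat K_S$ is essentially small and rigid. If $X\in\cat K_S$ has dual $X^\vee$, then
\begin{equation}\label{eq:dual}
\ihom(X^\vee,Y)\simeq L_S(X\otimes Y)\qquad\text{for all }Y\in\Sp_S.
\end{equation}
For support, stratification and costratification we follow \cite{BHS23a,BCHS23}.
\end{Ter}

\begin{Rec}\label{rec:E}
Let $n\geq1$ and let $E=E_n$ be Morava $E$-theory, with
\[
R=\pi_0E=W(\mathbb F_{p^n})[[u_1,\dots,u_{n-1}]].
\]
Put $u_0=p$ and $I_h=(u_0,\dots,u_{h-1})$. There is a ring map $BP\to E$ which sends $v_h$ to a unit multiple of $u_h$ for $h<n$. The Morava stabilizer group $\bbG_n$ acts on $E$ by $\mathbb E_\infty$-maps \cite{GH04} and preserves each $I_h$.

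The \emph{height} of a prime $x\in\Spec R$ is the largest $h\le n$ with $I_h\subseteq x$. The primes of height $h$ form a stratum $Z_h$ with generic point $I_h$. We use the following facts.
\begin{enumerate}
\item The $E(n)$-local sphere lies in the thick subcategory generated by the spectra $E\otimes Y$ \cite[Chapter~8]{Rav92}.
\item The dualizable $K(n)$-local $E$-modules are the perfect ones \cite[\S10]{Mat16}.
\item The category $\Mod(E)$ is stratified \cite{DS16} and costratified \cite[\S18]{BCHS23}, with spectrum $\Spec R$. It is generated as a localizing subcategory by modules $\kappa(x)$, for $x\in\Spec R$, where $\pi_*\kappa(x)$ is the graded residue field at $x$. For every module $M$, the module $\kappa(x)\otimes_EM$ is a coproduct of suspensions of $\kappa(x)$. It is nonzero exactly when $x\in\Supp(M)$.
\item The category $\Sp_{E(n)}$ is stratified by a chain of $n+1$ points \cite[\S10]{BHS23a}. If $g_0,\dots,g_n$ are the associated idempotents, then $\Supp(E\otimes g_h)=Z_h$. In particular, $\kappa(x)$ is Bousfield equivalent to $K(h)$ for $x\in Z_h$.
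\end{enumerate}
\end{Rec}

\begin{Rem}\label{rem:quotient}
Let $A$ be an $\mathbb E_\infty$-ring with even homotopy groups, and let $a\in\pi_*A$ be a homogeneous non-zero-divisor. Then $a$ acts as zero on the module $A/a$, and $A/a$ admits a unital multiplication \cite[Chapter~V]{EKMM}. We write $E/I_h$ for $E/u_0\otimes_E\cdots\otimes_EE/u_{h-1}$. Every element of $I_h$ acts as zero on it.
\end{Rem}

\begin{Lem}\label{lem:morava}
Let $n\in S$ with $1\le n<\infty$. Then
\[
\cE_n(X):=\ihom(X^\vee,E_n)\simeq L_{K(n)}(E_n\otimes X)
\]
defines an exact symmetric monoidal functor $\cE_n\colon\cat K_S\to\Perf(E_n)$. If $h\in S$ satisfies $h\le n$ and $K(h)\otimes X\neq0$, then $\Supp\cE_n(X)\supseteq V(I_h)$.
\end{Lem}

\begin{proof}
By \eqref{eq:dual}, $\cE_n(X)\simeq L_S(E_n\otimes X)$. This spectrum is $K(n)$-local because $E_n$ is, which gives the displayed equivalence. The functor $L_{K(n)}(E_n\otimes-)$ is symmetric monoidal, so it sends dualizable objects to perfect modules.

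For the last claim, put $y=I_h$ and let $C$ be the cofiber of $E_n\otimes X\to\cE_n(X)$. It is $K(h)$-acyclic since $h\in S$. Hence $\kappa(y)\otimes_{E_n}C$ is a $K(h)$-acyclic coproduct of suspensions of $\kappa(y)$, and so it is zero. It follows that $\kappa(y)\otimes_{E_n}\cE_n(X)\simeq\kappa(y)\otimes X\ne0$. The support of a perfect module is closed, so it contains $V(I_h)$.
\end{proof}

\section{Finitely many heights}\label{sec:finite-heights}

\begin{Hyp}\label{hyp:finite}
In this section $S\subset\bbN$ is finite with maximum $n\geq1$, and $E=E_n$. (The case $S=\{0\}$ is linear algebra over $\bbQ$.) We let $\cat K\subseteq\cat K_S$ be any thick subcategory which contains $\unit_S$ and is closed under tensor products and duals. We put $\cat T=\Ind(\cat K)$. The extreme cases are $\Ind(\cat K_S)$ and $\Mod(L_S\bbS)$.
\end{Hyp}

\begin{Con}
The functors $L_S$ and $\cE_n$ on compact objects extend to geometric functors
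\[
\Sp_{E(n)}\xrightarrow{\ \ell^*\ }\cat T\xrightarrow{\ f^*\ }\Mod(E),
\]
whose composite is $E\otimes-$. The right adjoint $f_*$ of $f^*$ preserves coproducts and satisfies the projection formula. For $x\in\Spec R$ and $t\in\cat T$, put
\[
k_x=f_*\kappa(x)\qquad\text{and}\qquad\sigma(t)=\Supp(f^*t)\subseteq\Spec R.
\]
Each $k_x$ is nonzero, since maps $\unit\to k_x$ correspond to elements of $\pi_0\kappa(x)$. The projection formula gives $t\otimes k_x\simeq f_*(f^*t\otimes_E\kappa(x))$. Therefore
\begin{equation}\label{eq:field}
t\otimes k_x\text{ is a coproduct of suspensions of }k_x,\text{ and is nonzero iff }x\in\sigma(t).
\end{equation}
\end{Con}

\begin{Lem}\label{lem:generate}
For every $t\in\cat T$ we have $\Locid\langle t\rangle=\Locid\langle k_x\mid x\in\sigma(t)\rangle$.
\end{Lem}

\begin{proof}
Let $\rho\colon\Sp_S\to\cat T$ be right adjoint to the colimit-preserving extension of the inclusion $\cat K\subset\Sp_S$. It is exact and lax symmetric monoidal, and $\rho(\unit_S)\simeq\unit$. Moreover $\rho(E)\simeq f_*E$, since both objects represent $\ihom(-,E)$ on $\cat K$.

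Applying $L_S$ to Recollection~\ref{rec:E}(a) shows that $\unit_S$ lies in the thick subcategory generated by the $E$-modules in $\Sp_S$. If $M$ is such a module, then $\rho(M)$ is a $\rho(E)$-module, hence a retract of $\rho(E)\otimes\rho(M)$. Thus $\unit$ lies in the thick ideal generated by $f_*E$.

Since the $\kappa(x)$ generate $\Mod(E)$, it follows that the $k_x$ generate $\cat T$ as a localizing ideal. Hence $t$ generates the same localizing ideal as the objects $t\otimes k_x$, and we conclude by \eqref{eq:field}.
\end{proof}

\begin{Rem}
The arithmetic input is the following theorem, conjectured in \cite{Cha96}. It is proved in \cite{OAI26}, even for open subgroups of the stabilizer group; see also \cite{Ma26}.
\end{Rem}

\begin{Thm}[Chai's conjecture]\label{thm:chai}
The only $\bbG_n$-invariant proper radical ideals of $R$ are $I_0,\dots,I_n$.
\end{Thm}

\begin{Prop}\label{prop:transitive}
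For $x\in Z_h$, the localizing ideal $\cat L_h:=\Locid\langle k_x\rangle$ depends only on $h$, and $\sigma(k_x)=Z_h$.
\end{Prop}

\begin{proof}
For $h'\neq h$ we have $\ell^*g_{h'}\otimes k_x=0$, by \eqref{eq:field} and Recollection~\ref{rec:E}(d). Hence $\sigma(k_x)\subseteq Z_h$.

The group $\bbG_n$ acts semilinearly on $\pi_0\ihom(X^\vee,E)$, naturally in $X\in\cat K$. Passing to filtered colimits, it acts semilinearly on $\pi_0f^*t$, naturally in $t\in\cat T$. Let $\unit\to k_x$ be adjoint to $1\in\pi_0\kappa(x)$, and let $z\in\pi_0f^*k_x$ be the resulting element. By naturality $z$ is fixed by $\bbG_n$, so its annihilator $J\subseteq R$ is invariant. The counit $f^*k_x\to\kappa(x)$ sends $z$ to $1$, so $J\subseteq x$. Therefore
\[
J\subseteq\bigcap_{\gamma\in\bbG_n}\gamma(x).
\]
The right side is an invariant radical ideal lying between $I_h$ and $x$. By Theorem~\ref{thm:chai} it equals $I_h$.

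Put $y=I_h$. We have shown that $z$ remains nonzero in the localization of $f^*k_x$ at $y$. This localization therefore has nonempty support. Its support consists of primes which lie in $Z_h$ and are contained in $y$, so it is $\{y\}$. Thus $y\in\sigma(k_x)$, that is, $k_x\otimes k_y\ne0$.

By \eqref{eq:field}, the object $k_x\otimes k_y$ is a coproduct of suspensions of $k_x$, and also a coproduct of suspensions of $k_y$. Hence $\Locid\langle k_x\rangle=\Locid\langle k_y\rangle$. Finally, for any $x'\in Z_h$, the objects $k_{x'}$ and $k_y$ generate the same ideal. So $k_x\otimes k_{x'}\neq0$, and $x'\in\sigma(k_x)$.
\end{proof}

\begin{Thm}\label{thm:strat}
Under Hypothesis~\ref{hyp:finite}, the functor $\ell^*$ induces a homeomorphism $\Spc(\cat K)\cong\Spc(\Sp_{E(n)}^c)$, and $\cat T$ is stratified and costratified.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:generate} and Proposition~\ref{prop:transitive}, each $\sigma(t)$ is a union of strata, and $\Locid\langle t\rangle$ is the join of the $\cat L_h$ with $Z_h\subseteq\sigma(t)$. Since $\sigma(\cat L_h)=Z_h$, the localizing ideals of $\cat T$ correspond bijectively to the subsets of $\{0,\dots,n\}$. Moreover $\cat L_h=\Locid\langle\ell^*g_h\rangle$, because $\sigma(\ell^*g_h)=Z_h$.

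If $t\ne0$ is compact, then $\sigma(t)$ is closed, so it equals $V(I_h)$ for some $h$. Thus $t$ generates the same localizing ideal as the image of a finite spectrum of type $h$. A thick ideal of compact objects is the compact part of the localizing ideal which it generates \cite[Lemma~2.2]{Nee92}. So $\ell^*$ induces a bijection on thick ideals of compact objects, and hence a homeomorphism on spectra.

The Balmer--Favi idempotents of $\cat T$ are then the objects $\ell^*g_h$. The first paragraph therefore says that $\cat T$ is stratified.

For costratification we use the bootstrap theorem \cite[\S17]{BCHS23}: a stratified category which admits a conservative geometric functor to a costratified category is costratified. The functor $f^*$ is conservative by Lemma~\ref{lem:generate}, and $\Mod(E)$ is costratified.
\end{proof}

\begin{Cor}\label{cor:counts}
The category $\cat T$ has exactly $2^{n+1}$ localizing ideals and $2^{n+1}$ colocalizing coideals. It has $n+2$ smashing ideals, all compactly generated. The Nerves of Steel conjecture holds for $\cat K$.
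\end{Cor}

\begin{proof}
A stratified category with noetherian spectrum satisfies the telescope conjecture \cite[Theorem~9.11]{BHS23a} and the Nerves of Steel conjecture \cite{BHS23b}.
\end{proof}

\section{Infinitely many heights}\label{sec:infinite-heights}

\begin{Rec}
Let $\cat K$ be an essentially small rigid tt-category, and let $\cat A$ be the abelian category of finitely presented $\cat K$-modules. It has a right exact tensor product, for which the objects of $\cat K$ are flat. A \emph{homological prime} is a maximal proper Serre $\otimes$-ideal $\cat B\subset\cat A$. The functor $h_{\cat B}\colon\cat K\to\cat A/\cat B$ is homological and symmetric monoidal. Its kernel is a point of $\Spc(\cat K)$, and we say that $\cat B$ \emph{lies over} this point. See \cite{Bal20a}.

For a morphism $\varphi\colon x\to y$ in $\cat K$, we write $\varphi^\sharp\colon\unit\to x^\vee\otimes y$ for its adjoint. The next lemma is a variant of the argument for Balmer's nilpotence theorem.
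\end{Rec}

\begin{Lem}\label{lem:primes}
Let $\Phi$ be a nonempty collection of nonzero morphisms of $\cat K$ which is closed under tensor products. There is a homological prime $\cat B$ such that $h_{\cat B}(\varphi^\sharp)$ is a monomorphism for every $\varphi\in\Phi$. In particular, $h_{\cat B}(\varphi)\neq0$.
\end{Lem}

\begin{proof}
Let $\cat I$ consist of those $M\in\cat A$ with $M\otimes\varphi^\sharp=0$ for some $\varphi\in\Phi$. It is a $\otimes$-ideal, and by flatness it is closed under subobjects and quotients. If $\varphi$ works for a subobject of $M$ and $\psi$ works for the quotient, then $\varphi\otimes\psi$ works for $M$. So $\cat I$ is a Serre $\otimes$-ideal, and it does not contain $\unit$. Choose a homological prime $\cat B\supseteq\cat I$.

Let $K\subseteq\unit$ be the kernel of $\varphi^\sharp\colon\unit\to z$. The composite $K\to K\otimes z\to z$ is zero, and its second map is a monomorphism by flatness. Hence $K\in\cat I\subseteq\cat B$.
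\end{proof}

\begin{Lem}\label{lem:exponent}
Let $A$ be either a Morava $E$-theory or a discrete noetherian local ring. Let $u$ be a non-zero-divisor in the maximal ideal of $\pi_0A$, and let $W$ and $Y$ be perfect $A$-modules. For $e\geq2$, let $\eta$ be the unit of
\[
\Lambda=A/u^e\otimes_AW^\vee\otimes_AW,
\]
and put $f=u\eta\colon A\to\Lambda$. If $f^{\otimes N}\otimes_AY=0$ for some $1\le N<e$, then $u^N$ acts as zero on $Y\otimes_AW$.
\end{Lem}

\begin{proof}
The module $\Lambda$ has a unital multiplication by Remark~\ref{rem:quotient}. Composing with it shows that $u^N\eta\otimes Y=0$. By adjunction, the composite
\[
Y\otimes_AW\xrightarrow{\ u^N\ }Y\otimes_AW\longrightarrow(Y\otimes_AW)/u^e
\]
is null. So $u^N=u^e\lambda$ in the endomorphism ring of $Y\otimes_AW$, for some $\lambda$. This ring is a finite $\pi_0A$-algebra, so $1-u^{e-N}\lambda$ is invertible. Hence $u^N=0$ in it.
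\end{proof}

\begin{Hyp}
Until Remark~\ref{rem:not-noetherian}, $S$ is an infinite subset of $\bbN$.
\end{Hyp}

\begin{Con}\label{con:maps}
Choose $2\le s_1<s_2<\cdots$ in $S$ and put $i_k=s_k-1$. For each $h\geq1$, choose a finite spectrum $F_h$ of type $h$. Then
\[
W_k=F_1\otimes\cdots\otimes F_{i_k}
\]
has type $i_k$. By the periodicity theorem, there is a self-map $w_k\colon\Sigma^{d_k}W_k\to W_k$ whose Hurewicz image in $BP_*(DW_k\otimes W_k)$ is $v_{i_k}^{a_k}\cdot1$ for some $a_k\geq1$. Indeed, a suitable power of any $v_{i_k}$-self map has this property \cite{HS98}, \cite[\S4]{HS99}. Put
\[
C_k=\Sigma^{-d_k}DW_k\otimes W_k/w_k^{k+1},
\]
which is a finite spectrum of type $s_k$. Let $f_k\colon\bbS\to C_k$ be adjoint to the composite
\[
W_k\xrightarrow{\ w_k\ }\Sigma^{-d_k}W_k\longrightarrow\Sigma^{-d_k}W_k/w_k^{k+1}.
\]
If $n\geq s_k$, then $E_n\otimes w_k$ is multiplication by $u_{i_k}^{a_k}$, up to a unit. So $E_n\otimes f_k$ is isomorphic to the map of Lemma~\ref{lem:exponent} with
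\begin{equation}\label{eq:shape}
A=E_n,\qquad u=u_{i_k}^{a_k},\qquad e=k+1,\qquad W=E_n\otimes W_k.
\end{equation}
If $n<s_k$, then $E_n\otimes C_k=0$.
\end{Con}

\begin{Lem}\label{lem:sum}
For every set $A$ of positive integers, $X_A:=L_S(\bigoplus_{k\in A}C_k)$ is dualizable in $\Sp_S$, and $X_A\simeq\prod_{k\in A}L_SC_k$.
\end{Lem}

\begin{proof}
Let $Y\in\Sp_S$ and $h\in S$. For all but finitely many $k$, the spectrum $C_k$ has $DF_{h+1}$ as a tensor factor. Tensoring with a finite spectrum commutes with sums and products. So the sum and the product of $C_k\otimes Y$ over these $k$ are both $K(h)$-acyclic. It follows that
\[
L_S\Big(\bigoplus_{k\in A}C_k\otimes Y\Big)\simeq\prod_{k\in A}C_k\otimes Y.
\]
Taking $Y=\unit_S$ gives the second claim.

The same equivalence holds with $DC_k$ in place of $C_k$, and the right side is then $\ihom(X_A,Y)$. For $Y=\unit_S$ it identifies $\ihom(X_A,\unit_S)$ with $L_S(\bigoplus DC_k)$. For general $Y$ it then says that the canonical map
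\[
L_S(\ihom(X_A,\unit_S)\otimes Y)\to\ihom(X_A,Y)
\]
is an equivalence. Thus $X_A$ is dualizable.
\end{proof}

\begin{Def}
Let $f_A\colon\unit_S\to X_A$ be the map with components $f_k$, for $k\in A$. Complete it to an exact triangle
\[
Y_A\xrightarrow{\ g_A\ }\unit_S\xrightarrow{\ f_A\ }X_A
\]
in $\cat K_S$. For $n\in S$ with $n\geq1$, the module $\cE_n(X_A)$ is the finite sum of the $E_n\otimes C_k$ with $k\in A$ and $s_k\le n$. The components of $\cE_n(f_A)$ are the maps $E_n\otimes f_k$.
\end{Def}

\begin{Prop}\label{prop:independent}
Let $A_1,\dots,A_r$ and $B_1,\dots,B_q$ be sets of positive integers such that $\bigcap A_a\smallsetminus\bigcup B_b$ is infinite. For every nonzero $Z\in\cat K_S$, the morphism
\[
f_{A_1}\otimes\cdots\otimes f_{A_r}\otimes g_{B_1}\otimes\cdots\otimes g_{B_q}\otimes Z
\]
of $\cat K_S$ is nonzero.
\end{Prop}

\begin{proof}
Adding a factor if necessary, we may assume that $r\geq1$. Choose $h\in S$ with $K(h)\otimes Z\neq0$. Then choose $k\in\bigcap A_a\smallsetminus\bigcup B_b$ with $k\geq r$ and $i_k\geq h$. Put $n=s_k$, $i=i_k$ and $E=E_n$, and let
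\[
Y=\cE_n(Z)\otimes_EE/I_i.
\]
By Lemma~\ref{lem:morava}, the support of $Y$ is $V(I_i)$.

For $l<k$, the map $E\otimes f_l$ is a multiple of $u_{i_l}\in I_i$, so $f_l\otimes Y=0$ by Remark~\ref{rem:quotient}. For $l>k$ we have $E\otimes C_l=0$. Since $k\notin B_b$, it follows that $\cE_n(f_{B_b})\otimes_EY=0$. Hence $\cE_n(g_{B_b})\otimes_EY$ is a split epimorphism for each $b$, and so is $\cE_n(g_{B_1}\otimes\cdots\otimes g_{B_q})\otimes_EY$.

Suppose the morphism in the statement vanishes. Apply $\cE_n$, tensor with $E/I_i$, and precompose with a section of this epimorphism. This gives
\[
\cE_n(f_{A_1}\otimes\cdots\otimes f_{A_r})\otimes_EY=0.
\]
Projecting to the $k$th component in each factor gives $f_k^{\otimes r}\otimes Y=0$. By \eqref{eq:shape} and Lemma~\ref{lem:exponent}, the element $u_i$ acts nilpotently on $Y\otimes W_k$. But this module has support $V(I_i)$, and $u_i\notin I_i$. This is a contradiction.
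\end{proof}

\begin{Thm}\label{thm:steel}
Let $S\subseteq\bbN$ be infinite. The zero ideal of $\cat K_S$ is prime, and is therefore the unique closed point of $\Spc(\cat K_S)$. At least $2^{2^{\aleph_0}}$ homological primes lie over it.
\end{Thm}

\begin{proof}
If $Z$ and $Z'$ are nonzero, then $\cE_n(Z)$ and $\cE_n(Z')$ are nonzero for all large $n\in S$, by Lemma~\ref{lem:morava}. Two nonzero perfect $E_n$-modules have nonzero tensor product, since both supports contain the closed point. So the zero ideal is prime.

Let $\mathcal U$ be a nonprincipal ultrafilter on the positive integers. Let $\Phi$ consist of all finite tensor products of
\begin{itemize}
\item the maps $f_A$ with $A\in\mathcal U$,
\item the maps $g_B$ with $B\notin\mathcal U$, and
\item the identities of nonzero objects.
\end{itemize}
By Proposition~\ref{prop:independent}, no member of $\Phi$ is zero. Let $\cat B_{\mathcal U}$ be a homological prime provided by Lemma~\ref{lem:primes}. It kills no nonzero object, so it lies over the zero ideal.

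If $B\notin\mathcal U$, then $g_B$ is nonzero modulo $\cat B_{\mathcal U}$. If $A\in\mathcal U$, then $f_A$ is a monomorphism modulo $\cat B_{\mathcal U}$, and $f_Ag_A=0$ forces $g_A$ to vanish there. So $\cat B_{\mathcal U}$ determines $\mathcal U$. There are $2^{2^{\aleph_0}}$ nonprincipal ultrafilters.
\end{proof}

\begin{Rem}
Let $A$ be infinite. The map $f_A$ vanishes in $K(h)$-homology for every $h\in S$: each component either has a $K(h)$-acyclic target or is a multiple of some $v_i$ with $i<h$. Yet $f_A$ is not tensor-nilpotent on any nonzero object. So the nilpotence theorem fails in $\cat K_S$.
\end{Rem}

\begin{Rem}\label{rem:not-noetherian}
The space $\Spc(\cat K_S)$ is not weakly noetherian. Otherwise there would be a nonzero object supported only at the closed point. It would lie in the thick ideal generated by each $F_h$, and would thus be acyclic for every $K(h)$ with $h\in S$. So the support theory proposed in \cite[\S10]{BCHS23} is not defined for these localizations.
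\end{Rem}

\begin{Thm}\label{thm:proj}
Let $F$ be a field and $\bbP=\Proj F[x_0,x_1,\dots]$, with each $x_i$ of degree one. The zero ideal of $\Perf(\bbP)$ is prime, and at least $2^{2^{\aleph_0}}$ homological primes lie over it.
\end{Thm}

\begin{proof}
A nonzero perfect complex $Z$ is nonzero on some chart $D_+(x_h)$, where it is defined using finitely many variables $x_0,\dots,x_m$. Its support therefore contains a point given by a homogeneous prime extended from $F[x_0,\dots,x_m]$. The support is closed, so it contains $V_+(x_0,\dots,x_m)$. In particular, the zero ideal is prime.

For $k\geq1$, let $W_k$ be the Koszul complex on $x_0,\dots,x_{k-1}$, and put
\[
C_k=(\mathcal O/x_k^{k+1})(1)\otimes W_k^\vee\otimes W_k.
\]
Let $f_k\colon\mathcal O\to C_k$ be $x_k$ times the unit. On $D_+(x_j)$, the complex $C_k$ vanishes for all $k\geq j$. So $X_A=\bigoplus_{k\in A}C_k$ is perfect and agrees with the product, and we obtain maps $f_A$ and $g_A$ as before.

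Proposition~\ref{prop:independent} holds for these maps. To see this, choose $k\in\bigcap A_a\smallsetminus\bigcup B_b$ with $k\geq r$ and $k>m$. Replace $E$ by the local ring at the generic point of $V_+(x_0,\dots,x_k)$. This is a regular noetherian local ring with parameters $x_l/x_{k+1}$ for $l\le k$. Take $Y=Z\otimes W_k$. The complexes $C_l$ with $l>k$ vanish over this ring, and the maps $f_l$ with $l<k$ vanish on $Y$. The support of $Y\otimes W_k$ is $V(x_0,\dots,x_{k-1})$, so $x_k$ does not act nilpotently on it. Lemma~\ref{lem:exponent} then gives the same contradiction as before.

The proof of Theorem~\ref{thm:steel} now applies unchanged.
\end{proof}

\section{Recovering finite spectra}\label{sec:finiteness}

\begin{Hyp}
In this section, either $\infty\in S$ or $S=\bbN$. Then $\unit_S$ is $\bbS$ if $0\in S$, and it is the $p$-complete sphere $\bbS_p$ otherwise. For $\infty\in S$, this holds because $\bbS_p$ is $H\Fp$-local. For $S=\bbN$, it holds because finite spectra are harmonic \cite{Rav84}. In either case $\ihom(X^\vee,\bbS/p)\simeq X/p$ for $X\in\cat K_S$.
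\end{Hyp}

\begin{Lem}\label{lem:adams}
Let $Q$ be $H\bbZ$ or $MU$, and let $Z$ be a spectrum such that $\ihom(Z,Q/p)$ is bounded below. Then $Y=\ihom(Z,\bbS/p)$ is bounded below, and the natural map $Q\otimes Y\to\ihom(Z,Q/p)$ is an equivalence.
\end{Lem}

\begin{proof}
Suppose $\ihom(Z,Q/p)$ is $c$-connective. Let $\overline Q$ be the fiber of $\bbS\to Q$, which is $1$-connective. Fix a cell structure of finite type on $Q$, with only even cells if $Q=MU$. Let $T$ be either $\bbS$ or the quotient of $Q$ by a skeleton, and suppose $T$ is $t$-connective.

By connectivity, $T/p$ is the limit of its $Q$-based Adams tower. The $j$th layer is $Q/p\otimes\overline Q^{\otimes j}\otimes T$. This is a sum of finite type, hence also a product, of suspensions $\Sigma^dQ/p$ with $d\geq t+j$. Applying $\ihom(Z,-)$ gives a tower with $(c+t+j)$-connective layers. So $\ihom(Z,T/p)$ is $(c+t)$-connective. For $T=\bbS$ this is the first claim.

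The map $T\otimes Y\to\ihom(Z,T/p)$ is an equivalence when $T$ is a skeleton of $Q$. When $T$ is the quotient by that skeleton, the connectivity of both sides tends to infinity with the skeleton. So the map is an equivalence for $T=Q$.
\end{proof}

\begin{Lem}\label{lem:modp}
If $X\in\cat K_S$ and $X/p$ is a finite spectrum, then $X$ is a perfect $\unit_S$-module.
\end{Lem}

\begin{proof}
The $p$-completion $X_p=\ihom(X^\vee,\bbS_p)$ is bounded below and has finite mod~$p$ homology. It is therefore a perfect $\bbS_p$-module. If $0\notin S$, then $X\simeq X_p$ and we are done.

If $0\in S$, then $\pi_*X\otimes\bbQ$ is finite-dimensional, and \eqref{eq:dual} gives $\pi_*X_p\otimes\bbQ\cong\pi_*X\otimes\bbQ_p$. So each map
\[
\pi_jX_p\oplus(\pi_jX\otimes\bbQ)\longrightarrow\pi_jX_p\otimes\bbQ
\]
is surjective, with kernel finitely generated over $\bbZ_{(p)}$. By the arithmetic square, this kernel is $\pi_jX$. Thus $X$ is bounded below and of finite type, with finite mod~$p$ homology. It is therefore finite.
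\end{proof}

\begin{Thm}\label{thm:infty}
If $\infty\in S$, then $\cat K_S=\Perf(\unit_S)$, and the Nerves of Steel conjecture holds for $\cat K_S$.
\end{Thm}

\begin{proof}
Let $X\in\cat K_S$. Every $H\Fp$-module lies in $\Sp_S$, so $\ihom(X^\vee,H\Fp)\simeq X\otimes H\Fp$. This is a dualizable $H\Fp$-module, so it has finite homotopy. By Lemma~\ref{lem:adams} with $Q=H\bbZ$, the spectrum $X/p$ is bounded below and has finite homology. It is therefore finite, and Lemma~\ref{lem:modp} applies.

The conjecture holds for $\Perf(\bbS)$ by \cite{Bal20a}. For $\Perf(\bbS_p)$, recall that a homological prime is determined by the morphisms it kills. If it does not kill $\bbS/p$, then it kills $\varphi$ exactly when it kills $\varphi\otimes\bbS/p$, which is a map of finite spectra. Such a prime is thus determined by its restriction to $\Perf(\bbS)$, and hence by the point over which it lies. A homological prime which kills $\bbS/p$ comes from $\Perf(\bbQ_p)$, which has only one.
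\end{proof}

\begin{Rem}
Together with Theorem~\ref{thm:strat}, Corollary~\ref{cor:counts} and Theorem~\ref{thm:steel}, this proves the trichotomy of the introduction.

We now turn to the harmonic category. Let $X\in\cat K_{\bbN}$. Each $L_nX$ is dualizable in $\Sp_{E(n)}$, so $E_n\otimes X$ is a perfect $E_n$-module. Put
\[
r_n=\dim_{K(n)_*}K(n)_*X\qquad\text{and}\qquad P_h=MU/(v_0,\dots,v_{h-1}).
\]
\end{Rem}

\begin{Lem}\label{lem:bundle}
The sequence $r_1,r_2,\dots$ is non-decreasing. If $1\le m\le n$ and $r_m=r_n$, then $\pi_*(P_m\otimes X)[v_n^{-1}]$ is a projective $(P_m)_*[v_n^{-1}]$-module of rank $r_m$.
\end{Lem}

\begin{proof}
Let $E=E_n$ and $1\le h\le n$. Put $M_h=\pi_*(E/I_h\otimes X)$, a finitely generated module over $E_*/I_h$. Note that $M_n$ is free of rank $r_n$.

The ring $E_*MU$ is flat over $E_*$ and over $MU_*$. In it, the regular sequences $u_0,\dots,u_{h-1}$ and $v_0,\dots,v_{h-1}$ generate the same ideal. By Remark~\ref{rem:quotient}, each of $v_0,\dots,v_{h-1}$ acts as zero on $E/I_h\otimes MU$. So the unit extends to an equivalence $E\otimes P_h\simeq E/I_h\otimes MU$ of $E\otimes MU$-modules. This gives
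\begin{equation}\label{eq:descent}
M_h\otimes_{E_*}E_*MU\cong E_*MU\otimes_{MU_*}\pi_*(P_h\otimes X).
\end{equation}
The map $MU_*[v_n^{-1}]\to E_*MU[v_n^{-1}]$ is faithfully flat, since every height $\le n$ occurs in $\Spec R$. Hence, if $M_h$ is free of rank $r$, then $\pi_*(P_h\otimes X)[v_n^{-1}]$ is projective of rank $r$.

Taking $n=h$ shows that $\pi_*(P_h\otimes X)[v_h^{-1}]$ is projective of rank $r_h$. Then \eqref{eq:descent} shows that $M_h$ has generic rank $r_h$ for every $n\geq h$.

Let $h<n$ and $u=u_h$. Writing $M_h[u]$ for the kernel of $u$, there is an exact sequence
\[
0\to M_h/u\to M_{h+1}\to\Sigma M_h[u]\to0.
\]
Localize at the prime $(u)$, where $E_*/I_h$ becomes a graded discrete valuation ring. We find that $r_{h+1}-r_h$ is twice the number of torsion summands of $(M_h)_{(u)}$. In particular $r_h\le r_{h+1}$.

Suppose that $r_h=r_{h+1}$ and that $M_{h+1}$ is free. Let $N\subseteq M_h$ be the submodule of $u$-power torsion, so that $N_{(u)}=0$. Then $N/u$ is a torsion module over the domain $E_*/I_{h+1}$. It embeds in $M_h/u$, and hence in the free module $M_{h+1}$. So $N/u=0$, and $N=0$ by Nakayama's lemma. Thus $u$ is regular on $M_h$, and $M_h/u\cong M_{h+1}$ is free. It follows that $M_h$ is free.

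If $r_m=r_n$, downward induction from $h=n$ now shows that $M_m$ is free of rank $r_m$, which proves the lemma.
\end{proof}

\begin{Thm}\label{thm:finite}
A harmonic spectrum $X$ is finite if and only if it is dualizable in $\Sp_{\bbN}$ and the dimensions $r_n$ are bounded.
\end{Thm}

\begin{proof}
The conditions are clearly necessary. Conversely, by Lemma~\ref{lem:bundle} there is an $m\geq1$ such that $r_n=r$ is constant for $n\geq m$. Put $P=P_m$. Then $P_*$ is a polynomial algebra over $\Fp$ whose generators include $v_m,v_{m+1},\dots$. Let
\[
U_n=D(v_m)\cup\cdots\cup D(v_n)\subset\Spec P_*,\qquad U=\bigcup_nU_n.
\]
By Lemma~\ref{lem:bundle}, the module $\pi_*(P\otimes X)$ defines a graded vector bundle $\mathcal V$ of rank $r$ on $U$.

\smallskip
\emph{Step 1: the bundle $\mathcal V$ is free.} Put $M=\Gamma(U_{m+1},\mathcal V)$. The sequence $v_m,v_{m+1}$ is regular, so sections of a vector bundle extend uniquely across $V(v_m,v_{m+1})$. Hence $M[v_n^{-1}]=\Gamma(D(v_n),\mathcal V)$ for all $n\geq m$.

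The scheme $U_{m+1}$ is quasi-compact. So the restriction of $\mathcal V$ to it descends to a polynomial subalgebra $P'\subset P_*$ on finitely many of the generators, including $v_m$ and $v_{m+1}$. The sections of the descended bundle form a finitely generated $P'$-module $M'$, because the complement of its domain has codimension two. Flat base change gives $M=M'\otimes_{P'}P_*$.

Choose $n\geq m$ with $v_n\notin P'$. Then $P'\to P_*[v_n^{-1}]$ is faithfully flat and $M[v_n^{-1}]$ is projective. So $M'$ is projective. Thus $M$ is a finitely generated projective graded $P_*$-module, and hence is free of rank $r$.

\smallskip
\emph{Step 2: $\pi_*\ihom(X^\vee,P)\cong M$.} On $MU$-modules, $L_n$ is the \v{C}ech localization away from $(v_0,\dots,v_n)$ \cite[\S6]{GM95}. This gives finite spectral sequences
\[
H^s(U_n,\mathcal V)\Longrightarrow\pi_*L_n(P\otimes X),
\]
natural in $n$. Take $n\geq m+2$. By Step~1, we have $H^0=M$, and the only other nonzero group is $H^{n-m}$.

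The only possible differential is $d_{n-m}$. It vanishes, by comparison with the spectral sequence for $n+1$. So $\pi_*L_n(P\otimes X)$ surjects onto $M$, with kernel in filtration $n-m$. The transition maps preserve filtration, so they vanish on these kernels. The tower of homotopy groups is therefore pro-isomorphic to $M$.

The case $X=\bbS$ shows that $P\simeq\lim_nL_nP$. Since $L_n$ is smashing, \eqref{eq:dual} now gives
\[
\ihom(X^\vee,P)\simeq\lim_n\ihom(X^\vee,L_nP)\simeq\lim_nL_n(P\otimes X),
\]
which has homotopy $M$.

\smallskip
\emph{Step 3: $X$ is finite.} Filter $MU/p$ by powers of $v_1,\dots,v_{m-1}$. This exhibits it as the limit of a tower with layers $\Sigma^dP$, where $d\geq0$ and each $d$ occurs only finitely often. So $\ihom(X^\vee,MU/p)$ is bounded below by Step~2.

By Lemma~\ref{lem:adams}, the spectrum $X/p$ is bounded below, and
\[
MU\otimes X/p\simeq\ihom(X^\vee,MU/p)
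\]
as $MU$-modules. Coning off $v_1,\dots,v_{m-1}$ gives $\pi_*(P\otimes X)\cong M$. Coning off the remaining polynomial generators shows that $H_*(X;\Fp)$ has dimension $r$. Hence $X/p$ is finite, and so is $X$ by Lemma~\ref{lem:modp}.
\end{proof}

\begin{Cor}
The Picard group of the harmonic category is $\bbZ$, generated by $\Sigma\bbS$.
\end{Cor}

\begin{proof}
An invertible object has $r_n=1$ for all $n$. By the theorem and its proof, it is a finite spectrum with one-dimensional mod~$p$ homology.
\end{proof}

\begin{Rem}
The bound on the $r_n$ cannot be omitted. For infinite $A$, the object $X_A$ of Lemma~\ref{lem:sum} is dualizable but not finite.
\end{Rem}

\section{Open questions}\label{sec:questions}

\begin{Que}
Let $S\subseteq\bbN$ be infinite. Is every nonzero thick ideal of $\cat K_S$ generated by a finite spectrum? The homological primes of Theorem~\ref{thm:steel} all lie over the closed point, so they do not decide this.
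\end{Que}

\begin{Que}
Does the analogue of Theorem~\ref{thm:finite} hold for every infinite $S\subseteq\bbN$?
\end{Que}

\begin{Que}
Do the dualizable $T(n)$-local spectra have the same Balmer spectrum as the dualizable $K(n)$-local spectra?
\end{Que}

\begin{Que}
Let $H\subseteq\bbG_n$ be a closed subgroup. Is the ind-completion of the dualizable $K(n)$-local $E_n^{hH}$-modules stratified by the $H$-invariant radical ideals of $\pi_0E_n$ which are closures of single orbits?
\end{Que}

\end{document}
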